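\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\homega}{\widehat{\omega}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uX}{\mathbf{X}}

\begin{document}

\title[Approximation by subspaces of any dimension]
{Best versus uniform approximation\\ by subspaces of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<m<n$, let $\cS_{m,n}$ be the spectrum of the pair
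$(\homega_{m-1},\omega_{m-1})$ of exponents of uniform and of best
approximation to points of $\bR^n$ by rational subspaces of dimension $m$.
Marnat and Moshchevitin determined it for $m=1$ and $m=n-1$. Rivard-Cooke
conjectured a description for all $m$, which he and Roy later disproved.
We prove an inequality between the two exponents, valid for all $m$ and $n$,
which contains those of Marnat and Moshchevitin. It shows that the conjectured
bound always holds up to a factor $2$. For each fixed $m$, our inequality
becomes optimal as $n\to\infty$ in the range $\homega_{m-1}\le 1/e$. For $m=2$
we determine the whole limit spectrum, which is given by
$\omega_1\ge\max\{\homega_1+\homega_1^2/2,\ \homega_1^2\}$. We also prove that
the function bounding $\cS_{m,n}$ is continuous, which answers a question of
Rivard-Cooke and Roy.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

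The theory of approximation by rational subspaces goes back to
W.~M.~Schmidt \cite{Sc1967}. Within it, M.~Laurent \cite{La2009b} singled out
the exponents $\omega_0(\uu),\dots,\omega_{n-2}(\uu)$, which measure how well a
point $\uu\in\bR^n$ is approximated by rational subspaces of dimension
$1,\dots,n-1$. Each has a uniform version $\homega_{m-1}(\uu)$. The relations
among the exponents of best approximation are completely known from work of
D.~Roy \cite{R2016}. Far less is known about the way a uniform exponent
constrains the exponent of best approximation of the same dimension. This
amounts to describing the set $\cS_{m,n}$ of values of
$(\homega_{m-1},\omega_{m-1})$.

For the classical cases $m=1$ and $m=n-1$, the problem was studied by
V.~Jarn\'{\i}k \cite{Ja1954}. It was solved in dimension $n=3$ by Laurent
\cite{La2009a}, in dimension $n=4$ by Schmidt and L.~Summerer \cite{SS2013b}
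and N.~Moshchevitin \cite{Mo2012}, and in every dimension by A.~Marnat and
Moshchevitin \cite{MM2020}. In his thesis \cite{Ri2019}, M.~Rivard-Cooke showed
that, for any $m$, the set $\cS_{m,n}$ contains the points $(\alpha,\beta)$ with
$\alpha\le\beta<\infty$ and
\begin{equation}
\label{intro:eq}
 \frac{m}{n-m}\le\alpha\le
 \frac{1+g+\cdots+g^{m-1}}{1+g^{-1}+\cdots+g^{-(n-m-1)}}
 \quad\text{where}\quad g=\frac{\beta}{\alpha}.
\end{equation}
He conjectured that it has no other finite point. This is the theorem of Marnat
and Moshchevitin when $m=1$ or $m=n-1$, and he proved it for $\cS_{2,4}$.
Rivard-Cooke and Roy \cite{RR2025} then found that it fails for $\cS_{3,5}$, and
they computed two arcs of the boundary of that set. For a general pair $(m,n)$,
they showed that $\cS_{m,n}$ is the region above the graph of a non-decreasing
function, and they asked whether this function is continuous. To our knowledge,
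no upper bound for $\alpha$ comparable to \eqref{intro:eq} has been published
outside of these cases.

Here we prove such a bound for every pair $(m,n)$. It implies that the right
inequality in \eqref{intro:eq} holds on all of $\cS_{m,n}$ once its right-hand
side is multiplied by $2$. The factor that we obtain equals $1$ when $m=1$ or
$m=n-1$, so the inequalities of Marnat and Moshchevitin are special cases.

The gap between our bound and \eqref{intro:eq} is in part real. When $m\ge 2$ is
fixed and $n$ is large, it is our bound which is asymptotically attained, at
least for $\alpha\le 1/e$, and for all $\alpha$ when $m=2$. For comparison,
letting $n$ go to infinity in the theorem of Marnat and Moshchevitin for $m=1$
yields the condition $\omega_0\ge\homega_0/(1-\homega_0)$. We find the analogous
condition for $m=2$, that is, for approximation by rational projective lines.
Finally, we answer the question of continuity.

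We do not obtain an exact description of $\cS_{m,n}$ for a general finite pair
$(m,n)$. The case of $\cS_{3,5}$ in \cite{RR2025} suggests that such a
description would be complicated.

\section{Definitions and main results}
\label{sec:dr}

Throughout the paper, $m$ and $n$ are integers with $0<m<n$, and we set
\[
 p=n-m.
\]

\subsection{Exponents of approximation}
Let $V$ be a subspace of $\bR^n$ of dimension $m$ defined over $\bQ$, and let
$\uX$ be the exterior product of a basis of $V\cap\bZ^n$. For a non-zero
$\uu\in\bR^n$, put $H(V)=\|\uX\|$ and $D^*_\uu(V)=\|\uu\wedge\uX\|/\|\uu\|$,
with Euclidean norms.

\begin{definition}
The exponent $\homega_{m-1}(\uu)$ (resp.\ $\omega_{m-1}(\uu)$) is the supremum
of the numbers $\omega\ge0$ for which the conditions $H(V)\le Q$ and
$D^*_\uu(V)\le Q^{-\omega}$ have such a solution $V$ for every large $Q$ (resp.\
for an unbounded set of $Q$). The \emph{spectrum} $\cS_{m,n}$ is the set of
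pairs $(\homega_{m-1}(\uu),\omega_{m-1}(\uu))$ attached to the points
$\uu\in\bR^n$ with $\bQ$-linearly independent coordinates.
\end{definition}

By \cite[Proposition 2.3]{RR2025}, which rests on \cite{PR2023}, one gets the
same set upon replacing $\bQ\subset\bR$ with any number field and any of its
completions. All our results therefore hold in that generality.

For $g\ge1$, define
\[
 \sigma(g)=\sum_{j=0}^{p-1}g^{-j},
 \qquad
 \lambda(g)=\max_{1\le k\le p}kg^{1-k},
\]
and
\[
 A(g)=\sum_{j=0}^{m-1}\frac{g^j}{\sigma(g)},
 \qquad
 B(g)=\sum_{j=0}^{m-1}
   \min\Big\{\frac{g^{m-1}}{\sigma(g)},\,\frac{g^j}{\lambda(g)}\Big\}.
\]
Thus $A(g)$ is the upper bound in \eqref{intro:eq}. As
$1\le\lambda(g)\le\sigma(g)$, we have $A(g)\le B(g)$.

We use two known facts. First, $(A(g),gA(g))\in\cS_{m,n}$ for each $g\ge1$
\cite[Proposition 2.6]{RR2025}. Second, $\cS_{m,n}$ is closed in
$[m/p,\infty]^2$ and contains $[m/p,\alpha]\times[\beta,\infty]$ whenever it
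contains $(\alpha,\beta)$ \cite[Theorem 2.9]{RR2025}. For $m\ge2$, it follows
that
\[
 F_{m,n}(\alpha)=\min\{\beta\,;\,(\alpha,\beta)\in\cS_{m,n}\}
 \qquad (m/p\le\alpha<\infty)
\]
is a finite non-decreasing function, which determines $\cS_{m,n}$.

\subsection{Main results}
Our first result applies to all pairs $(m,n)$.

\begin{theorem}
\label{dr:thm:main}
Let $(\alpha,\beta)\in\cS_{m,n}$ with $\beta<\infty$, and let $g=\beta/\alpha$.
Then
\[
 \alpha\le B(g)\le
 \Big(1+\min\big\{1,\ (m-1)\log g,\ (p-1)\log g\big\}\Big)A(g).
\]
In particular, $\alpha\le 2A(g)$.
\end{theorem}

So the conjecture of Rivard-Cooke is asymptotically true whenever the product
$\min\{m-1,p-1\}\log g$ tends to $0$, and it is never wrong by more than a
factor $2$. The logarithm of the least ratio $\omega_{m-1}/\homega_{m-1}$ is
also determined within a factor $2$, uniformly in all parameters.

\begin{corollary}
\label{dr:cor}
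Let $m\ge2$, let $\alpha\in[m/p,\infty)$, and let $G\ge1$ be the solution of
$A(G)=\alpha$. Then $G^{1/2}\le F_{m,n}(\alpha)/\alpha\le G$.
\end{corollary}

The next two statements show that the bound $\alpha\le B(g)$ is optimal in the
limit of large dimension, in the ranges that they cover.

\begin{theorem}
\label{dr:thm:limit}
Let $m\ge2$, let $0<\alpha\le1/e$, and let $g>1$ be the solution of
\[
 \alpha=mg^{m-2}(g-1).
\]
If $p\ge g/(g-1)$, then $\alpha\ge m/p$ and
\begin{equation}
\label{dr:eq:limit}
 (1-2/p)\,g\alpha\le F_{m,n}(\alpha)\le g\alpha.
\end{equation}
In particular, $F_{m,n}(\alpha)$ tends to $g\alpha$ as $n\to\infty$.
\end{theorem}

\begin{theorem}
\label{dr:thm:lines}
Let $m=2$, let $\alpha>0$, and let $g=\max\{1+\alpha/2,\,\alpha\}$. If
$p\ge g/(g-1)$, then $\alpha\ge2/p$ and \eqref{dr:eq:limit} holds. Thus, for
every $\alpha>0$,
\[
 \lim_{n\to\infty}F_{2,n}(\alpha)=\max\{\alpha+\alpha^2/2,\ \alpha^2\}.
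\]
\end{theorem}

Our last result answers the question raised after Theorem 2.9 in \cite{RR2025}.
We leave out $m=1$, for which the boundary is given explicitly in \cite{MM2020}.

\begin{theorem}
\label{dr:thm:cont}
Let $m\ge2$ and $F=F_{m,n}$. For $\alpha\in[m/p,\infty)$ and $0<\delta\le1$,
\[
 F\big((1+\delta^2/m)\alpha\big)\le\big(e^3p^2F(\alpha)\big)^{\delta}F(\alpha).
\]
Hence $F$ is continuous, and even locally H\"older continuous of exponent $1/2$.
\end{theorem}

Section \ref{sec:pgn} turns the problem into one about sequences of vectors, and
Section \ref{sec:est} establishes three estimates for these sequences. Theorem
\ref{dr:thm:main} and its corollary are proved in Section \ref{sec:main},
Theorem \ref{dr:thm:limit} in Section \ref{sec:cons}, Theorem
\ref{dr:thm:lines} in Section \ref{sec:lines}, and Theorem \ref{dr:thm:cont} in
Section \ref{sec:cont}.

\section{Link with parametric geometry of numbers}
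\label{sec:pgn}

We rely on the theory of Schmidt and Summerer \cite{SS2013a} and of Roy
\cite{R2015}, in the form given in \cite{RR2025}.

\subsection{Systems}
A \emph{proper $n$-system} is a map
$\uP=(P_1,\dots,P_n)\colon[q_0,\infty)\to\bR^n$ with $P_1$ unbounded, such that
\begin{itemize}
\item[(S1)] each $P_j$ is continuous and piecewise affine, with slopes $0$ and $1$;
\item[(S2)] $0\le P_1(q)\le\cdots\le P_n(q)$, and these numbers have sum $q$;
\item[(S3)] $P_j(q)=P_{j+1}(q)$ wherever the slope of $P_1+\cdots+P_j$ drops from
 $1$ to $0$.
\end{itemize}
It is \emph{non-degenerate} if its components are distinct at each interior
point where it is differentiable. We need the following results.

\begin{itemize}
\item[(a)] The set $\cS_{m,n}$ consists of the pairs formed by the lower and
 upper limits at infinity of $(P_{p+1}+\cdots+P_n)/(P_1+\cdots+P_p)$, where
 $\uP$ runs through the proper $n$-systems. The non-degenerate ones already give
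 the whole set \cite[Proposition 3.7]{RR2025}.
\item[(b)] If $\uP$ is proper and non-degenerate, the solutions of
 $P_p(q)=P_{p+1}(q)$ form an unbounded sequence $a_1<a_2<\cdots$. The two limits
 in (a) are $\liminf U_i/L_i$ and $\limsup U_{i+1}/L_i$, where $L_i$ is the sum
 of the first $p$ coordinates of $\uP(a_i)$ and $U_i$ is the sum of the others
 \cite[Proposition 4.4]{RR2025}.
\item[(c)] For any two terms $a<b$ of that sequence, there are indices
 $k\le p<\ell$ such that $P_j(a)\le P_{j-1}(b)$ for $k<j\le\ell$, and
 $P_j(a)=P_j(b)$ for $j<k$ and for $j>\ell$ \cite[Proposition 5.1]{RR2025}.
\end{itemize}

\subsection{Chains}
We number the coordinates outwards from the two equal ones, and we allow further
equalities among them.

\begin{definition}
A \emph{state} is a pair $(\ux,\uy)\in\bR^p\times\bR^m$ with
\[
 0<x_p\le\cdots\le x_1=y_1\le\cdots\le y_m.
\]
We write $t=x_1=y_1$, $L=x_1+\cdots+x_p$ and $U=y_1+\cdots+y_m$.

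We say that $\ux'$ \emph{follows $\ux$ with type $k\in\{1,\dots,p\}$} if
$x'_j\ge x_j$ for all $j$, and
\[
 x'_j\ge x_{j-1}\quad(2\le j\le k),\qquad x'_j=x_j\quad(j>k).
\]
We say that $\uy'$ \emph{follows $\uy$ with type $\ell\in\{1,\dots,m\}$} if
$y'_j\ge y_j$ for all $j$, and
\[
 y'_{j-1}\ge y_j\quad(2\le j\le\ell),\qquad y'_j=y_j\quad(j>\ell).
\]
A \emph{chain} is an infinite sequence of states $(\ux^{(i)},\uy^{(i)})$ in which
each vector follows the previous one with some type, and in which
$x_p^{(i)}\to\infty$. Its \emph{value} is the pair
$(\liminf U_i/L_i,\ \limsup U_{i+1}/L_i)$.
\end{definition}

\begin{proposition}
\label{pgn:prop}
The value of any chain belongs to $\cS_{m,n}$. Conversely, each point of
$\cS_{m,n}$ is the value of a chain whose infinite subsequences are all chains
and which, if $m\ge2$, satisfies $y_m^{(i)}>t_i$ for each $i$.
\end{proposition}

\begin{proof}
For the converse, take $\uP$ as in (b), and put $x_j^{(i)}=P_{p+1-j}(a_i)$ and
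$y_j^{(i)}=P_{p+j}(a_i)$ for large $i$. By (c), every infinite subsequence is a
chain. Three components of $\uP$ cannot agree at $a_i$, since two of them would
then agree on an interval to the left of $a_i$. So $y_m^{(i)}>t_i$ if $m\ge2$.

For the direct assertion, we adapt the construction in
\cite[Proposition 5.3]{RR2025}. Let $(\ux,\uy)$ and $(\ux',\uy')$ be consecutive
states, with types $k$ and $\ell$. We pass from the first family of $n$ numbers
to the second by raising one number at a time, at unit speed, in the order
\begin{gather*}
 y_1\nearrow y'_\ell,\quad y_\ell\nearrow y'_{\ell-1},\quad\dots,\quad
 y_2\nearrow y'_1,\\
 x_1\nearrow x'_2,\quad\dots,\quad x_{k-1}\nearrow x'_k,\quad x_k\nearrow x'_1.
\end{gather*}
Do this along the whole chain. Each move starts no higher than the point where
the preceding one ended, and this remains true after deleting the moves of
length zero. Let $\uP(q)$ list the $n$ numbers in non-decreasing order when
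their sum is $q$. Then $P_1$ is unbounded, and (S1) and (S2) hold.

Suppose that the slope of $P_1+\cdots+P_j$ drops at $q$. Then some $P_r$ with
$r\le j$ rises just before $q$, and some $P_s$ with $s>j$ rises just after $q$.
By the above, $P_s(q)\le P_r(q)$. This gives (S3).

The numbers coming from $\ux$ never exceed those coming from $\uy$. So, between
two consecutive states, the ratio in (a) goes up from $U/L$ to $U'/L$, then down
to $U'/L'$. The conclusion follows from (a).
\end{proof}

\section{Three estimates}
\label{sec:est}

In this section, we fix $g>1$ and a chain with
\begin{equation}
\label{est:eq:growth}
 L_{i+1}\le gL_i \et U_{i+1}\le gU_i \quad\text{for each $i$.}
\end{equation}
We study its two halves separately, comparing each of them with $t$. Put
\[
 Z_r=x_{r+1}+\cdots+x_p\quad(1\le r\le p),
 \qquad
 W_r=y_1+\cdots+y_r\quad(1\le r\le m),
\]
so that $Z_p=0$ and $W_m=U$. Consider two consecutive states, the second marked
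with primes. If $Z'_r\neq Z_r$, then $\ux'$ follows $\ux$ with type at least
$r+1$, so
\begin{equation}
\label{est:eq:Z}
 L'-Z'_{r+1}\ge t'+L-Z_r.
\end{equation}
If $U'-W'_r\neq U-W_r$, then $\uy'$ follows $\uy$ with type at least $r+1$, so
\begin{equation}
\label{est:eq:W}
 W'_r\ge W_{r+1}-t.
\end{equation}
Since $x_p^{(i)}\to\infty$, each $Z_r$ with $r<p$ changes infinitely often, and
so does $y_m$.

The first estimate holds at every index. It expresses the fact that small
coordinates which fall too far behind $t$ could never be raised again.

\begin{lemma}
\label{est:lemma1}
We have $L_i\ge\lambda(g)t_i$ for each $i$.
\end{lemma}

\begin{proof}
Fix $k\in\{1,\dots,p\}$ and put $c_r=kg^{r-k}$. We show, by descending induction
on $r=k,\dots,1$, that
\[
 Z_r^{(i)}\ge(c_r-r)t_i\quad\text{for each $i$.}
\]
For $r=1$, this gives $L_i\ge kg^{1-k}t_i$, as needed. For $r=k$, it is clear.

Suppose that it holds for $r+1$, with $1\le r<k$. We may assume that $c_r>r$.
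Given $i$, let $h\ge i$ be the first index with $Z_r^{(h+1)}\neq Z_r^{(h)}$. For
the states of indices $h$ and $h+1$, we have $L\le Z_r+rt'$. So
\eqref{est:eq:Z} and \eqref{est:eq:growth} yield
\[
 Z'_{r+1}+t'\le Z_r+(g-1)L\le Z_r+(g-1)(Z_r+rt').
\]
Adding $rt'$ and using the induction hypothesis, we get
$c_{r+1}t'\le g(Z_r+rt')$. Hence
$Z_r^{(i)}=Z_r^{(h)}\ge(c_r-r)t_{h+1}\ge(c_r-r)t_i$.
\end{proof}

The second estimate is stronger, but it holds only along a subsequence. For
$m=1$, it amounts to the inequality of Marnat and Moshchevitin.

\begin{lemma}
\label{est:lemma2}
We have $\limsup L_i/t_i\ge\sigma(g)$.
\end{lemma}

\begin{proof}
Suppose that $t_i\ge sL_i$ for all $i\ge i_0$, with $s>0$. We must show that
$s\,\sigma(g)\le1$. Put $\xi_p=1$ and $\xi_r=g(\xi_{r+1}-s)$ for $1\le r<p$. We
claim that
\[
 L_i-Z_r^{(i)}\le\xi_rL_i\qquad(i\ge i_0,\ 1\le r\le p).
\]
This is clear for $r=p$. Suppose that it holds for $r+1$. Then $\xi_{r+1}\ge s$,
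because $L-Z_{r+1}\ge t$. We may assume that $\xi_r<1$. Given $i\ge i_0$, choose
$h$ as in the preceding proof. Then \eqref{est:eq:Z} gives
\[
 L_h-Z_r^{(h)}\le(\xi_{r+1}-s)L_{h+1}\le\xi_rL_h.
\]
So $Z_r^{(i)}=Z_r^{(h)}\ge(1-\xi_r)L_h\ge(1-\xi_r)L_i$, which proves the claim.

For $r=1$, it yields $s\le\xi_1=g^{p-1}-s(g+\cdots+g^{p-1})$, that is,
$s\,\sigma(g)\le1$.
\end{proof}

The last estimate concerns the upper half of the chain. It takes into account
all the earlier values of $t$, so it allows us to use both lemmas at once.

\begin{lemma}
\label{est:lemma3}
Let $N$ be an index such that $y_m$ changes at least $m-1$ times up to the state
of index $N$. Let $T\colon[0,\infty)\to[0,\infty)$ be concave and non-decreasing,
with $T(0)=0$, and suppose that $t_i\le T(U_i)$ for each $i\le N$. Then
\[
 g^{1-m}U_N\le\sum_{j=0}^{m-1}T(g^{-j}U_N).
\]
\end{lemma}

\begin{proof}
For $s=0,\dots,m-1$, put
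\[
 \Psi_s(u)=g^{-s}u-\sum_{j=1}^{s}T(g^{-j}u).
\]
This function is convex and vanishes at $0$, so $\max\{\Psi_s,0\}$ is
non-decreasing. The function $u-\Psi_s(u)$ is non-decreasing as well. We claim
that
\[
 W_{m-s}^{(i)}\ge\Psi_s(U_i)
\]
for each $i\le N$ such that $y_m$ changes at least $s$ times up to the state of
index $i$. For $s=0$, this is an equality.

Let $s\ge1$, assume the claim for $s-1$, and put $r=m-s$. Let $h<i$ be the last
index such that $U-W_r$ changes between $h$ and $h+1$. Each change of $y_m$ is a
change of $U-W_r$. So $h$ exists, and $y_m$ changes at least $s-1$ times up to
the state of index $h$. By \eqref{est:eq:W},
\[
 W_r^{(h+1)}\ge W_{r+1}^{(h)}-t_h\ge\Psi_{s-1}(U_h)-T(U_h)=\Psi_s(gU_h).
\]
As $W_r^{(h+1)}>0$ and $U_{h+1}\le gU_h$, it follows that
$W_r^{(h+1)}\ge\Psi_s(U_{h+1})$. Therefore
\[
 U_i-W_r^{(i)}=U_{h+1}-W_r^{(h+1)}\le U_{h+1}-\Psi_s(U_{h+1})\le U_i-\Psi_s(U_i),
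\]
and the claim is proved. For $s=m-1$ and $i=N$, it gives
$\Psi_{m-1}(U_N)\le t_N\le T(U_N)$, which is the stated inequality.
\end{proof}

\section{Proof of Theorem \ref{dr:thm:main}}
\label{sec:main}

Take a chain of value $(\alpha,\beta)$, and choose $0<\alpha'<\alpha$ and
$\beta'>\beta$. After discarding finitely many states, we have
\[
 \alpha'L_i\le U_i \et U_{i+1}\le\beta'L_i\quad\text{for each $i$.}
\]
Then \eqref{est:eq:growth} holds with $g$ replaced by $\gamma=\beta'/\alpha'>1$.

Let $s>1/\sigma(\gamma)$. By Lemma \ref{est:lemma2}, there are arbitrarily large
$N$ with $t_N\le sL_N\le sU_N/\alpha'$. Fix such an $N$, large enough for Lemma
\ref{est:lemma3}, and put
\[
 T(u)=\min\Big\{t_N,\ \frac{u}{\alpha'\lambda(\gamma)}\Big\}.
\]
By Lemma \ref{est:lemma1}, we have $t_i\le T(U_i)$ for each $i\le N$. So Lemma
\ref{est:lemma3} gives
\[
 \gamma^{1-m}U_N\le\frac{U_N}{\alpha'}
 \sum_{j=0}^{m-1}\min\Big\{s,\ \frac{\gamma^{-j}}{\lambda(\gamma)}\Big\}.
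\]
Letting $s$ tend to $1/\sigma(\gamma)$, we obtain $\alpha'\le B(\gamma)$. As $B$
is continuous, we conclude that $\alpha\le B(g)$.

It remains to compare $B(g)$ with $A(g)$. They agree at $g=1$, so assume that
$g>1$. Put $\rho=\sigma(g)/\lambda(g)\ge1$. Then
\[
 \frac{B(g)}{A(g)}=\frac{\varphi(\rho)}{\varphi(1)}
 \quad\text{where}\quad
 \varphi(u)=\sum_{j=0}^{m-1}\min\{1,\,ug^{-j}\}.
\]
Wherever $\varphi$ is differentiable, $u\varphi'(u)$ is a geometric sum of ratio
$1/g$ with at most $m$ terms, all less than $1$. So
$u\varphi'(u)\le\varphi(1)$. Since $\varphi$ is constant on $[g^{m-1},\infty)$,
integration yields
\[
 B(g)/A(g)\le1+\log\min\{\rho,\,g^{m-1}\}.
\]
We have $\rho\le g^{p-1}$, because $\sigma(g)\le p$ and $\lambda(g)\ge pg^{1-p}$.
So it suffices to show that $\rho\le e$.

Put $\theta=1-1/g$. If $p\le1/\theta$, then $\rho\le g^{p-1}\le g^{1/(g-1)}\le e$.
Otherwise, the integer $k=\lfloor1/\theta\rfloor$ satisfies $1\le k<p$ and
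$1/(k+1)<\theta\le1/k$. As $\sigma(g)\le1/\theta$ and as $u(1-u)^{k-1}$ increases
on $[0,1/k]$, we find
\[
 \frac1\rho\ge k\theta(1-\theta)^{k-1}\ge\Big(\frac{k}{k+1}\Big)^k>\frac1e.
\]
This completes the proof. \qed

\begin{proof}[\textbf{Proof of Corollary \ref{dr:cor}}]
For $m\ge2$, the function $A$ increases from $m/p$ to $\infty$, so $G$ is well
defined. The upper bound holds because $(A(G),GA(G))\in\cS_{m,n}$. Let
$g=F_{m,n}(\alpha)/\alpha$. By Theorem \ref{dr:thm:main} and the inequality of
arithmetic and geometric means,
\[
 A(G)=\alpha\le\frac{mg^{m-1}}{\sigma(g)}
 \le\frac{1+g^2+\cdots+g^{2(m-1)}}{\sigma(g^2)}=A(g^2).
\]
Thus $G\le g^2$.
\end{proof}

\section{Constructions}
\label{sec:cons}

The points \eqref{intro:eq} come from chains in which all coordinates move at
each step. In the chains below, the smallest coordinate moves only now and then,
and the upper half prepares for each such move by keeping $t$ fixed for a while.
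We start with a way of extending the lower half.

\begin{lemma}
\label{cons:lemma}
Let $x_1\ge\cdots\ge x_p>0$ have sum $L$, let $r\in\{1,\dots,p\}$, and let
$t'\ge x_1$ and $L'$ satisfy
\[
 L+t'-x_r\le L'\le rt'+x_{r+1}+\cdots+x_p.
\]
Then some non-increasing $\ux'$, with first coordinate $t'$ and sum $L'$, follows
$\ux$ with type $r$.
\end{lemma}

\begin{proof}
Every point of the segment joining
\[
 (t',x_1,\dots,x_{r-1},x_{r+1},\dots,x_p)
 \quad\text{to}\quad
 (t',\dots,t',x_{r+1},\dots,x_p)
\]
is non-increasing and follows $\ux$ with type $r$. The sums of the coordinates
at the two ends are the two given bounds for $L'$.
\end{proof}

After $p-1$ steps of type $p$ beyond an index $i$, the last coordinate is at
least $t_i$. So the condition $x_p^{(i)}\to\infty$ holds as soon as
$L_i\to\infty$ and type $p$ occurs infinitely often.

\begin{proposition}
\label{cons:prop}
Let $m\ge2$ and $g>1$. Put $\theta=1-1/g$, $k=\lceil1/\theta\rceil$ and
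$\alpha=m\theta g^{m-1}$. Suppose that $p\ge k$ and that
\begin{equation}
\label{cons:eq:cond}
 g^{m-1}\le1+g^{-k}.
\end{equation}
Then $(\alpha,g\alpha)\in\cS_{m,n}$.
\end{proposition}

\begin{proof}
By Proposition \ref{pgn:prop}, it suffices to build a chain with $L_i=g^i$ and
$U_i=\alpha g^i$. We write $t_i=\tau_i\theta g^i$.

\smallskip
\textbf{Upper half.} Start with $\uy^{(0)}=(\alpha/m,\dots,\alpha/m)$. For
$i=1,\dots,m-1$, obtain $\uy^{(i)}$ from $\uy^{(i-1)}$ by removing the first
coordinate and appending $\alpha/m+U_i-U_{i-1}$. These vectors are
non-decreasing and the steps have type $m$. For $0\le i\le m-1$, we have
$t_i=\alpha/m$, thus $\tau_i=g^{m-1-i}$.

For $i\ge m$, put $y_j^{(i)}=\max\{y_j^{(i-1)},t_i\}$, where $t_i$ is chosen so
that the sum is $U_i$. This is a step whose type is the number of coordinates of
$\uy^{(i-1)}$ below $t_i$. We have $mt_i\le U_i$. We also have $t_i\ge gt_{i-1}$,
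because
\[
 \sum_{j=1}^m\max\{y_j^{(i-1)},\,gt_{i-1}\}\le gU_{i-1}=U_i.
\]
Hence $\tau_{i-1}\le\tau_i\le g^{m-1}$. At some index $N$, all coordinates become
equal, and so $\uy^{(N)}=g^N\uy^{(0)}$. We stop there, and continue by
$\uy^{(i+N)}=g^N\uy^{(i)}$. Then $1\le\tau_i\le g^{m-1}$ for each $i$, and
$\tau_i=1$ whenever $i\equiv m-1\pmod N$.

\smallskip
\textbf{Lower half.} For $i\ge m-1$, we construct $\ux^{(i)}$ with first
coordinate $t_i$, with sum $g^i$, and with
\begin{equation}
\label{cons:eq:inv}
 x_j^{(i)}\ge\theta g^{i+1-j}\qquad(1\le j\le k).
\end{equation}
For $i=m-1$, we have $t_i=\theta g^i$. The vector
$(t_i,t_i/g,\dots,t_i/g^{p-1})$ has sum less than $g^i$, and $(t_i,\dots,t_i)$
has sum at least $g^i$. We take $\ux^{(i)}$ on the segment between them.

For $i\ge m$, we apply Lemma \ref{cons:lemma} to $\ux=\ux^{(i-1)}$ with $t'=t_i$
and $L'=g^i$, taking $r=p$ if $\tau_i=1$ and $r=k$ otherwise. The upper bound on
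$L'$ holds since $rt_i\ge k\theta g^i\ge g^i$. The lower bound amounts to
$t_i-x_r\le\theta g^i$. This is clear if $\tau_i=1$. Otherwise,
\eqref{cons:eq:inv} and \eqref{cons:eq:cond} give
\[
 t_i-x_k\le\theta g^i(g^{m-1}-g^{-k})\le\theta g^i.
\]
As $r\ge k$ and $\tau_i\ge1$, the new vector satisfies \eqref{cons:eq:inv}. Type
$p$ occurs infinitely often, so we have a chain.
\end{proof}

For the lower bounds in \eqref{dr:eq:limit}, we note that, for each $\gamma\ge1$,
\begin{equation}
\label{cons:eq:sigma}
 \frac{1}{\sigma(\gamma)}=1-\frac1\gamma+\frac{\gamma^{-p}}{\sigma(\gamma)}
 \le1-\frac1\gamma+\frac1p.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{dr:thm:limit}}]
Let $k$ be as in Proposition \ref{cons:prop}. Then $p\ge k$. Since
$k<2+1/(g-1)$, we have
\begin{equation}
\label{cons:eq:gk}
 g^k\le eg^2.
\end{equation}
Moreover $g-1\le\alpha/m\le1/(2m)$, so that $(1-1/m)g^2\le1$. Hence
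\[
 g^{m-1}-1\le(m-1)g^{m-2}(g-1)=\Big(1-\frac1m\Big)\alpha\le\frac{1}{eg^2}\le g^{-k}.
\]
By the proposition, $(\alpha,g\alpha)\in\cS_{m,n}$. So $\alpha\ge m/p$, and the
ratio $\gamma=F_{m,n}(\alpha)/\alpha$ lies in $[1,g]$.

Put $f(u)=mu^{m-2}(u-1)$. By Theorem \ref{dr:thm:main} and \eqref{cons:eq:sigma},
\[
 f(g)=\alpha\le\frac{m\gamma^{m-1}}{\sigma(\gamma)}
 \le f(\gamma)+\frac{mg^{m-1}}{p}\le f(\gamma)+\frac{2m}{p}.
\]
As $f'\ge m$ on $[1,\infty)$, we get $\gamma\ge g-2/p\ge(1-2/p)g$.
\end{proof}

\section{Proof of Theorem \ref{dr:thm:lines}}
\label{sec:lines}

Here $m=2$, $p\ge g/(g-1)$, and $\alpha=f(g)$ where $f(u)=\min\{2u-2,\,u\}$. We
show below that $(\alpha,g\alpha)\in\cS_{2,n}$. Granting this, the ratio
$\gamma=F_{2,n}(\alpha)/\alpha$ lies in $[1,g]$. Using Theorem
\ref{dr:thm:main}, the estimate \eqref{cons:eq:sigma} and $\lambda(\gamma)\ge1$,
we find
\[
 f(g)\le B(\gamma)\le\frac{\gamma}{\sigma(\gamma)}
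 +\min\Big\{\frac{\gamma}{\sigma(\gamma)},\,1\Big\}\le f(\gamma)+\frac{2g}{p}.
\]
Since the slopes of $f$ are at least $1$, this gives \eqref{dr:eq:limit}.

We make two remarks before the constructions. First, a lower half which satisfies
\begin{equation}
\label{lines:eq}
 2t_i\le aL_i\le t_i+t_{i+1} \et L_{i+1}\le gL_i
\end{equation}
for some constant $a$ is completed into a chain by $\uy^{(i)}=(t_i,aL_i-t_i)$,
with upper steps of type $2$. If $L_{i+1}=gL_i$ infinitely often, its value is
$(a,ga)$. Second, when $t\le(g-1)L$, Lemma \ref{cons:lemma} provides a step of
type $p$ with
\[
 t'=(g-1)L \et L'=gL.
\]
We call it a \emph{renewal}.

\smallskip
\textbf{Case 1.} Suppose that $g\le5/4$. By Proposition \ref{cons:prop}, it
suffices to check that $(g-1)g^k\le1$, where $k=\lceil g/(g-1)\rceil$. For
$g\le6/5$, this follows from \eqref{cons:eq:gk}. For $6/5\le g\le5/4$, we have
$k\le6$ and $(5/4)^6<4$.

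\smallskip
\textbf{Case 2.} Suppose that $5/4\le g\le3/2$, so that
$\alpha=2g-2\in[1/2,1]$. Start from any $\ux$ with $t=(g-1)L$, and make a
renewal. Then $x'_1=x'_2=t$ and $L'=gL$. As $\alpha\le1\le2\alpha$, Lemma
\ref{cons:lemma} allows next a step of type $2$ with
\[
 t''=(1+\alpha)t \et L''=L'+t.
\]
We find $\alpha L=2t=t+t'$, $\alpha L'=2gt=t'+t''$ and $L''/L'=2-1/g\le g$. So
both steps satisfy \eqref{lines:eq} with $a=\alpha$. Since $t''=(g-1)L''$, they
can be repeated indefinitely.

\smallskip
\textbf{Case 3.} Suppose that $g>3/2$. If $g<2$, put $z_0=2-g$. If $g\ge2$, put
$z_0=g^{-s}$ for an integer $s\ge2$. In both cases,
\[
 \max\{0,\,2-g\}\le z_0\le\min\{1/2,\,1/g\}.
\]
Put $a=g-z_0$, and attach to each $\ux$ the number $z=1-t/L$. The first
inequality in \eqref{lines:eq} holds whenever $z\ge z_0$, because
$2(1-z_0)\le a$.

Start from any $\ux$ with $z=z_0$. As $1-z_0\le g-1$, we can make a renewal. It
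satisfies $t+t'=aL$ and leads to $z=1/g$. Then, as long as $z>z_0$, raise only
the first coordinate so as to multiply $L$ by $g'=\min\{g,z/z_0\}$. This is a
step of type $1$ which divides $z$ by $g'$, and for which
\[
 (t+t')/L=1+g'-2z.
\]
If $g'=g$, this is at least $a$, because
$2z\le2/g\le1+\max\{0,2-g\}\le1+z_0$. If $g'<g$, then $g<2$ by the choice of
$z_0$, and
\[
 1+g'-2z=1+g'(1-2z_0)\ge2-2z_0=a.
\]
So \eqref{lines:eq} holds at each step. After finitely many steps we are back to
$z=z_0$, and we repeat the process. Thus $(a,ga)\in\cS_{2,n}$. If $g<2$, then
$a=\alpha$. If $g\ge2$, then $a$ tends to $g=\alpha$ as $s\to\infty$, and we
conclude because $\cS_{2,n}$ is closed. \qed

\section{Proof of Theorem \ref{dr:thm:cont}}
\label{sec:cont}

We deform a chain by applying an increasing function to all its coordinates.
This device comes from \cite[Proposition 6.2]{RR2025}, where it is traced back to
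\cite{R2016}. We first thin out the chain, so that the function can jump at each
$t_i$ and still grow slowly.

Let $\beta=F(\alpha)$, and take a chain of value $(\alpha,\beta)$ as in the
second part of Proposition \ref{pgn:prop}. Extract a subsequence by going from
each retained index $i$ to the first index $h>i$ with $L_h\ge e^\delta L_i$. Then
$U_h/L_i\le e^\delta U_h/L_{h-1}$. After renumbering, we have a chain with
$y_m^{(i)}>t_i$ and
\[
 L_{i+1}\ge e^\delta L_i,\qquad
 \liminf\frac{U_i}{L_i}\ge\alpha,\qquad
 \limsup\frac{U_{i+1}}{L_i}\le e^\delta\beta.
\]

For $z>0$, let $N(z)$ be the number of indices $i$ with $t_i<z$, and put
$w(z)=\exp(\delta^2N(z))$. If $z\le t_i<z'$, then $z\le L_i<pz'$. So, for
$0<z\le z'$, we have $N(z')-N(z)\le1+\delta^{-1}\log(pz'/z)$, and thus
\begin{equation}
\label{cont:eq}
 1\le w(z')/w(z)\le(epz'/z)^\delta.
\end{equation}
Applying the increasing function $z\mapsto zw(z)$ to all coordinates gives a new
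chain. Denote its sums by $\widetilde L_i$ and $\widetilde U_i$, and its value by
$(\widetilde\alpha,\widetilde\beta)$.

We have $\widetilde L_i\le w(t_i)L_i$. Since $N(y_m^{(i)})>N(t_i)$ and
$y_m^{(i)}\ge U_i/m$, we also have
\[
 \widetilde U_i\ge w(t_i)\big(U_i+\delta^2y_m^{(i)}\big)
 \ge(1+\delta^2/m)\,w(t_i)U_i.
\]
Hence $\widetilde\alpha\ge(1+\delta^2/m)\alpha$.

Now put $v=U_{i+1}$. Then $\widetilde U_{i+1}\le w(v)v$. By \eqref{cont:eq} and
the convexity of $x^{1+\delta}$,
\[
 \widetilde L_i\ge\frac{w(v)}{(epv)^\delta}\sum_{j=1}^p\big(x_j^{(i)}\big)^{1+\delta}
 \ge\frac{w(v)L_i^{1+\delta}}{(ep^2v)^\delta}.
\]
So $\widetilde U_{i+1}/\widetilde L_i\le(ep^2)^\delta(U_{i+1}/L_i)^{1+\delta}$,
and therefore
\[
 \widetilde\beta\le(ep^2)^\delta(e^\delta\beta)^{1+\delta}\le(e^3p^2\beta)^\delta\beta.
\]
As $(\widetilde\alpha,\widetilde\beta)\in\cS_{m,n}$ and $F$ is non-decreasing,
the stated inequality follows. It gives
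$0\le F(\alpha')-F(\alpha)\le C(\alpha'-\alpha)^{1/2}$ for
$\alpha\le\alpha'\le(1+1/m)\alpha$, with $C$ bounded as long as $\alpha$ is
bounded. \qed

\section{Final remarks}
\label{sec:fin}

Let $c$ be the smallest constant such that $\alpha\le cA(\beta/\alpha)$ at all
finite points of all the spectra $\cS_{m,n}$. The conjecture of Rivard-Cooke
predicted that $c=1$. By Theorem \ref{dr:thm:lines}, the point $(2,4)$ belongs to
$\cS_{2,n}$ for each $n\ge4$, while $A(2)$ tends to $3/2$ as $n\to\infty$.
Together with Theorem \ref{dr:thm:main}, this gives
\[
 4/3\le c\le2.
\]
We do not know the value of $c$. Likewise, Theorem \ref{dr:thm:limit} shows that
the conjecture fails for each $m\ge2$ once $n$ is large, because
$mg^{m-1}>1+g+\cdots+g^{m-1}$ when $g>1$.

The points \eqref{intro:eq} and those of Section \ref{sec:cons} complement each
other. Fix $m\ge2$, and let $g_0>1$ satisfy $mg_0^{m-2}(g_0-1)=1/e$. As
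$n\to\infty$, the largest finite $\alpha$ with $(\alpha,g\alpha)\in\cS_{m,n}$ is
\[
 (1+o(1))\,\frac{mg^{m-1}}{1+g^{-1}+\cdots+g^{-(n-m-1)}},
\]
uniformly for $1\le g\le g_0$. The upper bound comes from Theorem
\ref{dr:thm:main}. The lower bound comes from \eqref{intro:eq} when
$g\le1+p^{-1/2}$, and from Theorem \ref{dr:thm:limit} otherwise, since $g^{-p}$
then tends to $0$. The restriction to $g\le g_0$ is due to our construction, and
Theorem \ref{dr:thm:lines} treats all $g$ when $m=2$. For $m\ge3$, we have not
determined the limit spectrum beyond that range.

\end{document}
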